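\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\Cal}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ii}{{\rm i}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

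\begin{document}

\title[Compact co-CR quaternionic manifolds]{Compact co-CR quaternionic manifolds and Hermitian symmetric spaces of tube type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize
We classify the compact co-CR quaternionic manifolds which have a global twistor space and whose tangent spaces have no quaternionic factor. No metric is assumed, either on the manifold or on its twistor space. The twistor space is always a compact Hermitian symmetric space of tube type and, up to finite coverings, the manifolds correspond to the Euclidean Jordan algebras. The proof rests on a maximum principle for real twistor lines.}
\end{quote}

\section*{Introduction}

A three-dimensional Einstein--Weyl space is, locally, a space of real rational curves with normal bundle $\ol(2)$ on a complex surface. An anti-self-dual manifold is a space of real rational curves with normal bundle $2\ol(1)$ on a complex threefold (see \cite{Hit82}). Globally, the two geometries behave very differently. A compact surface containing such a curve is rational, because the curve is a divisor. Compact anti-self-dual manifolds, by contrast, exist in abundance \cite{Tau}, and the twistor space must be assumed K\"ahler in order to single out $S^4$ and $\CP^2$ \cite{Hit81}. For quaternionic manifolds of higher dimension, rigidity is likewise obtained by assuming positivity. See \cite{Pan-Fano} for Fano twistor spaces, and the recent preprints \cite{OAI}, \cite{HLW} for the LeBrun--Salamon conjecture, by which the compact positive quaternionic-K\"ahler manifolds are the Wolf spaces.

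Marchiafava and Pantilie \cite{MP} unified these geometries in the notion of \emph{co-CR quaternionic manifold}. The tangent bundle of such a manifold is the quotient of a quaternionic vector bundle of rank $4k$ by a subbundle of rank $l$. The quaternionic manifolds are those with $l=0$. At the other end are the manifolds which we call \emph{pure}: no tangent space has $\Hq$ as a factor or, equivalently, $\ol(1)$ is not a summand of the normal bundle of any twistor line. These are the direct generalizations of the Einstein--Weyl spaces, and there are many noncompact ones, with normal bundles of arbitrarily high degree \cite{Pan-tw}. A compact example, from \cite{MP}, is the Grassmannian ${\rm Gr}_3^+(l+3,\R)$, whose twistor space is a hyperquadric. It is natural to ask: \emph{which compact complex manifolds are twistor spaces of compact pure co-CR quaternionic manifolds?}

When $\dim M>3$ the twistor lines are no longer divisors, and there is no evident reason for the twistor space to carry even one nonconstant meromorphic function. Nevertheless, the question has a complete answer (Theorem \ref{thm:main}):

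\begin{quote}
\emph{The twistor space of a compact pure co-CR quaternionic manifold, with simple twistorial structure, is a compact Hermitian symmetric space of tube type, and the manifold itself is homogeneous. Up to finite coverings, these manifolds are in bijection with the Euclidean Jordan algebras of dimension at least two.}
\end{quote}

\noindent
The Grassmannians of \cite{MP} come from the Jordan algebras of rank two. The other simple algebras give three infinite series and the $78$-dimensional space ${\rm E}_7/({\rm SU}(2)\cdot{\rm F}_4)$ (Section \ref{section:examples}). Thus, these spaces play the role of the Wolf spaces, with the difference that positivity is now a conclusion. We also prove that $l\leq k$ for \emph{every} compact co-CR quaternionic manifold with simple twistorial structure, with equality in the pure case (Corollary \ref{cor:lk}). The rigidity already fails for $l=k-1$, even if the twistor space is projective (Example \ref{exm:sharp}).

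The proof has three steps. First, the velocities of the real twistor lines through a point form a compact set, and so they define a norm on the cotangent space. A maximum principle (Section \ref{section:max}) shows that this norm is plurisubharmonic, and that the twistor space is Fano (Section \ref{section:Fano}). Second, the strong maximum principle shows that the cones of tangents to rational curves are parallel along the twistor lines (Section \ref{section:cones}). Third, these cones define a reductive $G$-structure, to which a theorem of Hwang and Mok \cite{HM} applies (Section \ref{section:HSS}).

The idea of using a maximum principle to make cones of rational tangents parallel comes from Mok's proof of the generalized Frankel conjecture \cite{Mok}; see \cite{Gu} for the use of Bony's principle in that problem. There, the parallelism is that of a K\"ahler metric. Homogeneous twistor spaces were constructed from $\mathfrak{sl}(2,\C)$-subalgebras in \cite{Pan-hom}, and a different characterization of the irreducible spaces of tube type, among projective manifolds with a $\C^*$-action, is given in \cite{Liu}. After the first step, the homogeneity of the twistor space would also follow from the preprint \cite{JL} on the Campana--Peternell conjecture. We do not use that result, which would not identify the twistor space or its lines.

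\section{Brief review of co-CR quaternionic manifolds} \label{section:review}

We follow \cite{MP}, with the numbering of its arXiv version. The manifolds $M$ and $Y$ below are connected and Hausdorff, and $TY$ denotes the holomorphic tangent bundle of the complex manifold $Y$.

Let $E$ be a quaternionic vector bundle of rank $4k>0$ over $M$, with a compatible connection $\nabla$, and let $\pi:Z\to M$ be its sphere bundle of admissible complex structures. Let $\rho:E\to TM$ be a surjective morphism such that $\ker\rho\cap J(\ker\rho)=\{0\}$ for any $J\in Z$, and put $l=\rank(\ker\rho)$. Write $E^J$ for the $(-\ii)$-eigenspace of $J$. Let $\Cal_J\subseteq T^{\C}_JZ$ be the sum of $(\ker d\pi)^{0,1}_J$ and the horizontal lift of $\rho(E^J)$. Then $(M,E,\rho,\nabla)$ is \emph{co-CR quaternionic} if $\Cal$ is integrable.

The twistorial structure $(Z,M,\pi,\Cal)$ is \emph{simple} if the leaves of $\Cal\cap\overline{\Cal}$ are the fibres of a surjective submersion $\varphi:Z\to Y$ which is injective on each fibre of $\pi$. The \emph{twistor space} $Y$ is then a complex manifold of dimension $2k-l+1$, with $\Cal=(d\varphi)^{-1}(T^{0,1}Y)$. The antipodal map of $Z$ interchanges $\Cal$ and $\overline{\Cal}$, so it descends to an antiholomorphic involution $\sigma$ of $Y$. By \cite[Theorem 3.6]{MP}, the normal bundle $N_x$ of the \emph{twistor line} $\varphi(\pi^{-1}(x))$ is given by an exact sequence
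\begin{equation} \label{e:normal}
0\longrightarrow 2k\,\ol(-1)\longrightarrow T_x^{\C}M\otimes\ol\longrightarrow N_x\longrightarrow0\;.
\end{equation}
Hence $N_x$ is ample of degree $2k$, and $H^0(N_x)=T_x^{\C}M$.

\begin{defn}
A co-CR quaternionic manifold is \emph{pure} if $\ol(1)$ is not a direct summand of $N_x$, for any $x\in M$.
\end{defn}

By the classification of co-CR quaternionic vector spaces \cite{MOP}, this means that no tangent space has $\Hq$ as a factor. Equivalently, $\ker\rho$ generates $E$ as a quaternionic vector bundle.

We shall work with parametrized twistor lines. Let $\zeta$ be the affine coordinate on $\CP^1$ and let $a(\zeta)=-1/\overline{\zeta}$ be the antipodal map.

\begin{defn}
Let $Y$ be a compact complex manifold of dimension $d\geq1$, with an antiholomorphic involution $\sigma$. A \emph{compact real family} on $(Y,\sigma)$ is a compact connected component $P$ of the space of holomorphic maps $f:\CP^1\to Y$ with $f\circ a=\sigma\circ f$, such that $f^*TY$ is ample for all $f\in P$. It is \emph{pure} if all the summands of all the bundles $f^*TY$, $f\in P$, have degree at least two.
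\end{defn}

As $H^1(f^*TY)=0$, the space $\Hom(\CP^1,Y)$ is smooth along $P$, and $P$ is a real analytic manifold with $T^{\C}_fP=H^0(f^*TY)$. The conjugation of this space is $X\mapsto X^*$, where $X^*(\zeta)=d\sigma\bigl(X(a(\zeta))\bigr)$. In particular, if $X(\infty)=0$ then
\begin{equation} \label{e:star}
(\zeta X)^*=-\zeta^{-1}X^*\;.
\end{equation}
We write $\ev_\zeta(f)=f(\zeta)$, so that $X(h\circ\ev_\zeta)=dh\bigl(X(\zeta)\bigr)$ for any local holomorphic function $h$ on $Y$.

By ampleness, $X(0)$ and $X(\infty)$ can be prescribed independently. Therefore $\ev_0:P\to Y$ is a submersion, and hence a fibre bundle with compact fibres $P_y$. The space $T^{\C}_fP_y$ consists of the sections vanishing at $0$ and $\infty$. The group ${\rm SO}(3)$ acts on $P$ by reparametrization.

\begin{prop} \label{prop:family}
Let $M$ be a compact co-CR quaternionic manifold with simple twistorial structure. Let $F$ be the principal ${\rm SO}(3)$-bundle of holomorphic isometries from $\CP^1$ onto the fibres of $Z$. Then $p\mapsto\varphi\circ p$ is an equivariant finite covering from $F$ onto a compact real family on $(Y,\sigma)$. If $M$ is pure then so is this family.
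\end{prop}
\begin{proof}
For $f=\varphi\circ p$, the bundle $f^*TY$ is an extension of $N_x$ by $\ol(2)$. Thus it is ample and, if $M$ is pure, $H^1\bigl(f^*TY\otimes\ol(-3)\bigr)=0$. The complexified differential of $p\mapsto f$ induces the isomorphisms $\mathfrak{so}(3)^{\C}=H^0(\ol(2))$ and $T_x^{\C}M=H^0(N_x)$, so it is an isomorphism. As $F$ is compact and connected, the proof is complete.
\end{proof}

\section{The homogeneous examples} \label{section:examples}

Let $\fu$ be a compact semisimple Lie algebra with adjoint group $U$, and let $\fs\subseteq\fu$ be a subalgebra isomorphic to $\mathfrak{su}(2)$. We identify $\fs$ with ${\rm Im}\,\Hq$ so that the bracket is the cross product.

\begin{defn}
The pair $(\fu,\fs)$ is \emph{short} if no simple ideal of $\fu$ commutes with $\fs$ and, as an $\fs$-module, $\fu=\fc\oplus(A\otimes\fs)$ with $\fc$ and $A$ trivial modules.
\end{defn}

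For a unit vector $\xi\in\fs$, the eigenvalues of $\ad\xi$ are then $0$ and $\pm\ii$. Hence the adjoint orbit $Y(\fu,\fs)$ of $\xi$, with the complex structure $\ad\xi$, is a Hermitian symmetric space of compact type, of complex dimension $\dim A$. The spaces obtained in this way are exactly those of \emph{tube type} \cite{KW}. Moreover, $A$ is a Euclidean Jordan algebra, and this gives a bijection between the isomorphism classes of short pairs and of Euclidean Jordan algebras (see \cite{Tits}, \cite{FK}).

We denote by $M(\fu,\fs)$ the manifold of subalgebras of $\fu$ conjugate to $\fs$.

\begin{prop} \label{prop:models}
If $(\fu,\fs)$ is short and $\fu\neq\fs$ then $M(\fu,\fs)$ is a pure co-CR quaternionic manifold with $k=l=\dim A-1$. Its twistorial structure is simple, its twistor space is $Y(\fu,\fs)$, and its twistor lines are the unit spheres of the conjugates of $\fs$. The same holds for any connected covering of $M(\fu,\fs)$.
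\end{prop}
\begin{proof}
We have $M(\fu,\fs)=U/H$, where the normalizer $H$ of $\fs$ has Lie algebra $\fc\oplus\fs$. Let $A_0\subseteq A=\Hom_{\fs}(\fs,\fu)$ be the orthogonal complement of the inclusion. Then $A_0\otimes\fs$ is the isotropy representation. The group $H$ acts by automorphisms on $\Hq=\R\oplus\fs$. Let $E=U\times_H(A_0\otimes\Hq)$, with the quaternionic structure given by left multiplication and with the canonical connection $\nabla$. Let $\rho$ be induced by the projection $\Hq\to\fs$. Each tangent space is then a product of copies of ${\rm Im}\,\Hq$, so $N_x=l\,\ol(2)$.

The bundle $Z$ consists of the pairs $(\fs',\xi')$, with $\fs'$ conjugate to $\fs$ and $\xi'\in\fs'$ a unit vector. Put $\varphi(\fs',\xi')=\xi'$. At $(\fs,\xi)$ the differential of $\varphi$ is the projection
$$\fu/(\fc\oplus\R\xi)\longrightarrow\fu/\bigl(\fc\oplus(A\otimes\xi)\bigr)\;.$$
Let $e\in\fs^{\C}$ be nonzero with $[\xi,e]=-\ii e$. At this point $\rho(E^J)=A_0\otimes(\C\xi\oplus\C e)$ and $(\ker d\pi)^{0,1}=\C e$. Therefore
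$$\Cal=(A_0\otimes\C\xi)\oplus(A\otimes\C e)=(d\varphi)^{-1}\bigl(T^{0,1}Y(\fu,\fs)\bigr)\;,$$
which is integrable. Since $Y(\fu,\fs)$ is simply connected, the fibres of $\varphi$ are connected, and this remains true on any connected covering.
\end{proof}

\begin{exm}
The simple Euclidean Jordan algebras give the following spaces. Here $l\geq2$, $r\geq3$, and the second column is given up to finite coverings.
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
$A$ & $M(\fu,\fs)$ & $Y(\fu,\fs)$\\ \hline
$\R$ & a point & $\CP^1$\\
$\R\oplus\R^l$ & ${\rm Gr}_3^+(l+3,\R)$ & $Q_{l+1}$\\
${\rm Herm}_r(\R)$ & ${\rm Sp}(r)/({\rm Sp}(1)\cdot{\rm SO}(r))$ & ${\rm Sp}(r)/{\rm U}(r)$\\
${\rm Herm}_r(\C)$ & ${\rm SU}(2r)/({\rm SU}(2)\cdot{\rm SU}(r))$ & ${\rm Gr}_r(2r,\C)$\\
${\rm Herm}_r(\Hq)$ & ${\rm SO}(4r)/({\rm Sp}(1)\cdot{\rm Sp}(r))$ & ${\rm SO}(4r)/{\rm U}(2r)$\\
${\rm Herm}_3(\mathbb{O})$ & ${\rm E}_7/({\rm SU}(2)\cdot{\rm F}_4)$ & ${\rm E}_7/({\rm U}(1)\cdot{\rm E}_6)$
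\end{tabular}
\end{center}
The second row is \cite[Example 4.6]{MP}. Direct sums of Jordan algebras correspond to products of twistor spaces, with $\fs$ embedded diagonally. For instance, $\R\oplus\R$ gives $\R P^3$, with twistor space $\CP^1\times\CP^1$.
\end{exm}

\begin{rem}
The following facts are not needed below. The manifolds $M(\fu,\fs)$ are $f$-quaternionic in the sense of \cite{MP}, because the CR structure on $Z$ defined by $\fs\subseteq\Hq$ is given by the abelian subalgebra $A\otimes\C e$. The map $(\fs,\xi)\mapsto[e]$ embeds this CR manifold in the projectivized nilpotent orbit of $e$. By \cite{Swa}, the latter is the twistor space of a quaternionic-K\"ahler manifold of positive scalar curvature containing $M(\fu,\fs)$. Thus the heaven spaces of these examples are quaternionic-K\"ahler.
\end{rem}

\section{A maximum principle for twistor lines} \label{section:max}

Let $P$ be a compact real family on $(Y,\sigma)$. The \emph{velocity} of $f\in P$ is
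$$v(f)=f'(0)\in T_{f(0)}Y\;.$$
For a holomorphic map $g$ from a domain $\Omega\subseteq\C$ to $Y$, possibly constant, consider the manifold
$$P_g=\{(z,f)\in\Omega\times P\,|\,f(0)=g(z)\}\;.$$
We call $X\in H^0(f^*TY)$ \emph{admissible} at $(z,f)\in P_g$ if $X(0)=g'(z)$ and $X$ vanishes to order at least two at $\infty$. Then $X^*$ vanishes to order at least two at $0$. By \eqref{e:star}, the sections $X^*$, $\zeta X$ and $(\zeta X)^*$ all vanish at $0$. Hence
$$A_1=(\partial/\partial z,X)\;,\qquad A_2=(0,\zeta X)$$
are complex vectors tangent to $P_g$ at $(z,f)$.

The next lemma is a form of the classical principle that holomorphic functions on a twistor space give harmonic functions.

\begin{lem} \label{lem:harmonic}
Let $X$ be admissible at $p=(z,f)$. Let $L$ be a real second order differential operator at the point $p$ of $P_g$, such that $Lz=0$ and
$$L(u_1u_2)=u_1Lu_2+u_2Lu_1+\sum_{j=1}^2\bigl(A_ju_1\,\overline{A_j}u_2+\overline{A_j}u_1\,A_ju_2\bigr)\;.$$
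Then there is a unique $B\in T_fP_{g(z)}$ such that $(L-B)(h\circ\ev_\zeta)=0$ for every $\zeta$ and every function $h$ holomorphic near $f(\zeta)$. Furthermore, in any holomorphic coordinates about $g(z)$ we have, at $p$,
\begin{equation} \label{e:v}
(L-B)v=0\;,\quad\overline{A_1}v=0\;,\quad A_1v=X'(0)\;,\quad A_2v=g'(z)\;.
\end{equation}
\end{lem}
\begin{proof}
If $u_i=h_i\circ\ev_\zeta$ then, by \eqref{e:star},
$$\sum_jA_ju_1\,\overline{A_j}u_2=dh_1(X)\,dh_2(X^*)+dh_1(\zeta X)\,dh_2(-\zeta^{-1}X^*)=0\;.$$
Hence $h\mapsto L(h\circ\ev_\zeta)$ is a derivation, that is, a vector $B(\zeta)\in T_{f(\zeta)}Y$. It depends holomorphically on $\zeta$, so $B\in H^0(f^*TY)$. As $L$ is real and $\ev_{a(\zeta)}=\sigma\circ\ev_\zeta$, we have $B^*=B$. Since $Lz=0$ and $\overline{A_j}z=0$, the operator $L$ annihilates the holomorphic functions of $z$. Thus $B(0)=0$, which shows that $B\in T_fP_{g(z)}$.

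To obtain \eqref{e:v}, let $h$ be a coordinate function, apply $L-B$, $\overline{A_1}$, $A_1$ and $A_2$ to $h\circ\ev_\zeta$, and differentiate with respect to $\zeta$ at $0$.
\end{proof}

\begin{lem} \label{lem:variation}
Let $X$ be admissible at $(0,f)\in P_g$. There is a smooth map $(z,x)\mapsto f_{z,x}\in P_{g(z)}$, defined near the origin of $\C^2$, such that $f_{0,0}=f$ and $v=v(f_{z,x})$ satisfies, at the origin,
$$v_{z\bar z}+v_{x\bar x}=0\;,\quad v_{\bar z}=0\;,\quad v_z=X'(0)\;,\quad v_x=g'(0)\;.$$
\end{lem}
\begin{proof}
Choose $\gamma(z,x)=(z,f_{z,x})\in P_g$ with $\gamma_z=A_1$ and $\gamma_x=A_2$ at the origin. Apply Lemma \ref{lem:harmonic} to
$Lu=(\partial_z\partial_{\bar z}+\partial_x\partial_{\bar x})(u\circ\gamma)(0)$. In a chart adapted to the fibration $P_g\to\Omega$, replace $\gamma$ by $\gamma-|x|^2B$. This replaces $L$ by $L-B$ and leaves the first derivatives at the origin unchanged.
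\end{proof}

\begin{thm} \label{thm:type}
Let $P$ be a compact real family on $(Y,\sigma)$. For any $y\in Y$ there is $f\in P_y$ such that all the summands of $f^*TY$ have degree at most two. If $P$ is pure then $f^*TY\cong d\,\ol(2)$ for every $f\in P$.
\end{thm}
\begin{proof}
Choose a Hermitian norm on $T_yY$ and let $f$ maximize $|v|^2$ on $P_y$. Suppose that $f^*TY$ has a summand of degree at least three. Then it has a section $X$ with a simple zero at $0$ and a zero of order at least two at $\infty$. Lemma \ref{lem:variation}, for the constant map $g=y$, gives a variation of $f$ inside $P_y$ for which
$$(\partial_z\partial_{\bar z}+\partial_x\partial_{\bar x})|v|^2\geq|X'(0)|^2>0$$
at the origin. This contradicts maximality. The second statement follows because the degree of $f^*TY$ is constant on $P$.
\end{proof}

For a co-CR quaternionic manifold, $f^*TY$ has degree $2k+2$ and rank $2k-l+1$. We obtain the following.

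\begin{cor} \label{cor:lk}
Any compact co-CR quaternionic manifold with simple twistorial structure satisfies $l\leq k$. If it is pure then $l=k$ and every twistor line has normal bundle $l\,\ol(2)$.
\end{cor}

\section{Twistor spaces as Fano manifolds} \label{section:Fano}

From now on $P$ is a pure compact real family on $(Y,\sigma)$. By Theorem \ref{thm:type}, there is exactly one admissible section at each point of any $P_g$, and it depends smoothly on the point. Also,
\begin{equation} \label{e:dv}
dv:T_f^{\C}P_y\longrightarrow T_yY\;,\qquad X\longmapsto X'(0)\;,
\end{equation}
is an isomorphism. Thus $P_y$ has dimension $d$, the map $v:P_y\to T_yY$ is a totally real immersion, and its image spans $T_yY$ over $\C$.

For a covariant tensor $\omega\in(T^*_yY)^{\otimes r}$ put
$$\|\omega\|=\max\bigl\{\,|\omega(v(f_1),\ldots,v(f_r))|\;\big|\;f_1,\ldots,f_r\in P_y\bigr\}\;.$$
This is a continuous norm on the bundle $(T^*Y)^{\otimes r}$.

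\begin{prop} \label{prop:psh}
Let $g:\Omega\to Y$ be holomorphic, with $0\in\Omega$, and let $\omega$ be a holomorphic section of $g^*(T^*Y)^{\otimes r}$ with $\omega_0\neq0$. Suppose that the maximum defining $\|\omega_0\|$ is attained at the velocities $v_1,\ldots,v_r$. Then near $0$ there is a smooth function $\psi\leq\log\|\omega\|$, with equality at $0$, such that
\begin{equation} \label{e:barrier}
\psi_{z\bar z}(0)\geq\sum_{i=1}^r\left|\frac{\omega_0(v_1,\ldots,v_{i-1},g'(0),v_{i+1},\ldots,v_r)}{\omega_0(v_1,\ldots,v_r)}\right|^2.
\end{equation}
Consequently, $\log\|\omega\|$ is subharmonic.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:variation} to each of the $r$ maximizing curves, with the same variable $z$ and independent variables $x_1,\ldots,x_r$. Put
$$u(z,x_1,\ldots,x_r)=\omega_z\bigl(v_1(z,x_1),\ldots,v_r(z,x_r)\bigr)\;,\qquad
\Delta=\partial_z\partial_{\bar z}+\sum_i\partial_{x_i}\partial_{\bar x_i}\;.$$
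All the following computations are at the origin. As $\omega$ is holomorphic and $(v_i)_{\bar z}=0$, we have $u_{\bar z}=0$ and $\Delta u=0$. Also, $u_{x_i}$ is the numerator of the $i$-th term of \eqref{e:barrier}.

The function $\log|u(0,\cdot)|$ has a maximum at the origin. Hence $u_{\bar x_i}/u=-\overline{u_{x_i}/u}$ and $(\log|u|)_{x_i\bar x_i}\leq0$. Therefore
$$(\log|u|)_{z\bar z}\geq\Delta\log|u|=-\re\sum_i\frac{u_{x_i}u_{\bar x_i}}{u^2}=\sum_i\Bigl|\frac{u_{x_i}}{u}\Bigr|^2,$$
and we may take $\psi(z)=\log|u(z,0)|$.

The same applies at every point where $\omega\neq0$. So $\log\|\omega\|+\varepsilon|z|^2-h$ has no finite local maximum when $h$ is harmonic and $\varepsilon>0$. This proves subharmonicity.
\end{proof}

\begin{thm} \label{thm:Fano}
If $(Y,\sigma)$ carries a pure compact real family then $Y$ is a Fano manifold, and $g^*TY$ is globally generated for every holomorphic map $g:\CP^1\to Y$.
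\end{thm}
\begin{proof}
Take $r=d$ and let $\omega$ be a local holomorphic volume form. The maximizing velocities $v_1,\ldots,v_d$ form a basis. By Cramer's rule, the right hand side of \eqref{e:barrier} is $\sum|c_i|^2$, where $g'(0)=\sum c_iv_i$. As $P$ is compact, the velocities are bounded with respect to a fixed Hermitian metric on $Y$. Hence $\sum|c_i|^2\geq\varepsilon|g'(0)|^2$ for a constant $\varepsilon>0$.

It follows that $\log\|\omega\|$ is continuous and strictly plurisubharmonic. Thus $K_Y^{-1}$ has a continuous metric with strictly positive curvature current. By Richberg's regularization theorem \cite{Ric}, it has a smooth metric of positive curvature. By Kodaira's embedding theorem, $Y$ is projective and $K_Y^{-1}$ is ample.

If $\alpha$ is a section of $g^*T^*Y$ over $\CP^1$ then $\|\alpha\|$ is constant, by Proposition \ref{prop:psh} with $r=1$. So no nonzero section of $g^*T^*Y$ has a zero, and $g^*TY$ has no negative summand.
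\end{proof}

In particular, $Y$ is rationally connected and simply connected (we refer to \cite{Deb} for the standard facts on Fano manifolds and rational curves). Since $P$ is connected, \emph{the fibres $P_y$ are connected}.

\section{The tangent cones of rational curves} \label{section:cones}

For $f\in P_y$, let $R_f=dv(T_fP_y)$. By \eqref{e:dv}, this is a real form of $T_yY$, and we denote by $c_f$ the corresponding conjugation. For $\alpha\in T^*_yY$ put
$$S_\alpha=\{f\in P_y\,|\,\re\alpha(v(f))=\|\alpha\|\}\;.$$
The rotations $\zeta\mapsto e^{\ii t}\zeta$ multiply $v$ by $e^{\ii t}$. Hence $S_\alpha$ is the nonempty set on which $\re\alpha(v)$ attains its maximum. In particular, $\re\alpha$ vanishes on $R_f$ for every $f\in S_\alpha$.

We shall use Bony's strong maximum principle \cite[Th\'eor\`eme 3.1]{Bon}. Let $V_0,\ldots,V_m$ be smooth real vector fields, and let $u$ be a smooth function with $(V_1^2+\cdots+V_m^2+V_0)u\geq0$. Then the set on which $u$ attains its maximum is invariant under the local flows of $V_1,\ldots,V_m$.

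\begin{lem} \label{lem:Bony}
Let $g:\CP^1\to Y$ be holomorphic, with $g(0)=y$ and $g'(0)=w$. Suppose that $\alpha\in T_y^*Y$ extends to a holomorphic section of $g^*T^*Y$. Then $S_\alpha$ is invariant under the flows of the real and imaginary parts of the complex vector field $(dv)^{-1}(w)$ on $P_y$.
\end{lem}
\begin{proof}
Denote the extension by $z\mapsto\alpha_z$. Its norm is constant. Hence, taking $\Omega=\C$, the function $u(z,f)=\re\alpha_z(v(f))$ on $P_g$ attains its maximum at every point of $\{0\}\times S_\alpha$.

The admissible sections define smooth complex vector fields $A_1$ and $A_2$ on $P_g$. Let
$$L=\tfrac12\sum_j\bigl(A_j\overline{A_j}+\overline{A_j}A_j\bigr)\;,$$
which is the sum of the squares of their real and imaginary parts. Lemma \ref{lem:harmonic} applies at each point and gives a smooth real vector field $B$. The coefficients of $\alpha_z$ are holomorphic functions of $z$, so they are annihilated by $L-B$, $\overline{A_1}$, $A_2$ and $\overline{A_2}$. Together with \eqref{e:v}, this gives $(L-B)u=0$. Finally, $A_2$ is tangent to $\{0\}\times P_y$ and equals $(dv)^{-1}(w)$ there. The lemma follows from Bony's principle.
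\end{proof}

By Theorem \ref{thm:Fano}, the space $\Hom(\CP^1,Y)$ is smooth and $\ev_0$ is a submersion on it. Let $\Hc$ be a component consisting of nonconstant maps, and let $\Hc_y=\{g\in\Hc\,|\,g(0)=y\}$. The \emph{tangent cone} of $\Hc$ at $y$ is the closure $\K_y\subseteq T_yY$ of $\{g'(0)\,|\,g\in\Hc_y\}$.

\begin{prop} \label{prop:real}
We have $c_f(\K_y)=\K_y$ for all $y\in Y$ and $f\in P_y$.
\end{prop}
\begin{proof}
It suffices to treat the irreducible cone $K$ defined by one component of $\Hc_y$. We may assume $K\neq T_yY$. The conormal variety of $K$ is the closure of the set of pairs $(w,\alpha)$ with $w$ a smooth point of $K$ and $\alpha|_{T_wK}=0$. It is irreducible of dimension $d$. The closure of its projection to $T_y^*Y$ is the dual cone $D\neq\{0\}$. Write $\dim_{\C}D=d-c$.

The differential of $g\mapsto g'(0)$ sends a section $X$ of $g^*TY$ vanishing at $0$ to $X'(0)$. Its image is the fibre at $0$ of the sum of the positive summands of $g^*TY$. The annihilator of this image consists of the covectors which extend to sections of $g^*T^*Y$. By generic smoothness, for $(w,\alpha)$ in a dense Zariski open subset of the conormal variety there is, therefore, a curve $g$ as in Lemma \ref{lem:Bony}.

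For a general $\alpha\in D$, the corresponding vectors $w$ form a set of dimension $c$, so $c$ of them are linearly independent. The real and imaginary parts of the vector fields $(dv)^{-1}(w)$ then span a space of dimension at least $c$ at each point. By composing their flows, we see that $S_\alpha$ contains a submanifold of real dimension $c$. Consequently, the real analytic set
$$\Sigma=\{(f,\alpha)\in P_y\times D\,|\,\re\alpha|_{R_f}=0\}$$
satisfies
\begin{equation} \label{e:dim}
\dim_{\R}\Sigma\geq2(d-c)+c=2d-c\;.
\end{equation}
Here and below, dimensions are counted along the fibres of subanalytic maps \cite{BM}. We may restrict $\alpha$ to a closed ball, so that all the sets involved are bounded.

Let $W=\{f\in P_y\,|\,c_f(K)=K\}$. This is a closed real analytic subset of the connected manifold $P_y$. Suppose that $W\neq P_y$, so that $\dim W\leq d-1$. The fibre of $\Sigma$ over $f$ is the set of points of $D$ fixed by the conjugation $\alpha\mapsto-\overline{\alpha\circ c_f}$. So its real dimension is at most the complex dimension of $D\cap D_f$, where $D_f$, the conjugate of $D$, is the dual cone of $c_f(K)$. This dimension is always at most $d-c$. If $f\notin W$ then $D_f\neq D$ by biduality, and it is at most $d-c-1$. Hence $\dim_{\R}\Sigma\leq2d-c-1$, contradicting \eqref{e:dim}.
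\end{proof}

Let $\Pc$ be the connected component containing $P$ of the open set
$$\{f\in\Hom(\CP^1,Y)\,|\,f^*TY\cong d\,\ol(2)\}\;.$$
It is a smooth irreducible variety, invariant under reparametrization. The map $(\ev_0,\ev_\infty)$ is a submersion on it, and every nonempty open subset of $P$ is Zariski dense in it.

For $f\in\Pc$, the projectivization of $f^*TY$ is trivial. Thus, for any $\zeta,\zeta'\in\CP^1$ there is a linear isomorphism
$$\tau_f^{\zeta,\zeta'}:T_{f(\zeta)}Y\longrightarrow T_{f(\zeta')}Y\;,$$
canonical up to a scalar. We call a field of cones on $Y$ \emph{parallel} if it is preserved by all these isomorphisms.

\begin{thm} \label{thm:parallel}
Let $\Hc_1,\ldots,\Hc_n$ be components of $\Hom(\CP^1,Y)$ consisting of nonconstant maps. There are parallel fields of cones $\K^1,\ldots,\K^n$ on $Y$ which agree with their tangent cones over a dense Zariski open set. Near each point, $TY$ has a holomorphic trivialization in which all the $\K^i$ are constant.
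\end{thm}
\begin{proof}
Let $\K$ be the field of tangent cones of one of the components. Then $\K'_y=d\sigma(\K_{\sigma(y)})$ is the field of tangent cones of the conjugate component. Choose a $\sigma$-invariant dense Zariski open set $Y^\circ$ over which $\K$ and $\K'$ are flat families of reduced cones. We take the same $Y^\circ$ for all the components.

Let $f\in P$. A nonzero section $X$ vanishing at $0$ and $\infty$ spans a constant line subbundle $\ell$ of $f^*TY$. The vector $X'(0)$ spans $\ell_0$, while $c_f(X'(0))=(X^*)'(0)$ spans $d\sigma(\ell_\infty)$. Thus $c_f=d\sigma\circ\tau_f^{0,\infty}$ up to a scalar, and Proposition \ref{prop:real} says that
\begin{equation} \label{e:transport}
\tau_f^{0,\infty}\bigl(\K_{f(0)}\bigr)=\K'_{f(\infty)}\;.
\end{equation}
On the set of $f\in\Pc$ with $f(0),f(\infty)\in Y^\circ$ this is a Zariski closed condition, being the equality of two morphisms to a relative Hilbert scheme. Hence it holds on all of that set.

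Given any $y\in Y$, choose $f\in\Pc$ with $f(0)=y$ and $y_\infty=f(\infty)\in Y^\circ$. Extend it to a holomorphic family $f_t\in\Pc$, for $t\in Y$ near $y$, with $f_t(0)=t$ and $f_t(\infty)=y_\infty$. The maps $\tau^{0,\infty}_{f_t}$ give a local trivialization of $TY$ in which $\K_t$ is constant for $t\in Y^\circ$. This trivialization does not depend on the component. Therefore the closure of $\K|_{Y^\circ}$ is a field of cones on $Y$ which is constant in these trivializations. Replace $\K$ by this closure, and likewise $\K'$.

By continuity and reparametrization, \eqref{e:transport} gives $\tau_f^{\zeta,\zeta'}(\K_{f(\zeta)})=\K'_{f(\zeta')}$ for all $f\in\Pc$ and $\zeta\neq\zeta'$. Letting $\zeta'$ tend to $\zeta$, we get $\K=\K'$. Hence $\K$ is parallel.
\end{proof}

\section{Hermitian symmetric spaces as twistor spaces} \label{section:HSS}

We shall use the following three results.

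\begin{itemize}
\item[(a)] If a rationally connected projective manifold has tangent bundle $V_1\oplus V_2$, with $V_1$ integrable, then it is a product whose factors are tangent to $V_1$ and $V_2$ (H\"oring \cite{Hor}).
\item[(b)] Suppose that a uniruled projective manifold of dimension $m$ has a holomorphic $G$-structure, where $G\subsetneq{\rm GL}(m,\C)$ is connected, reductive and irreducible. Then it is an irreducible Hermitian symmetric space of compact type (Hwang and Mok \cite{HM}).
\item[(c)] A Fano manifold of dimension $m$, on which every rational curve has anticanonical degree at least $m+1$, is $\CP^m$ (Cho, Miyaoka and Shepherd-Barron \cite{CMS}).
\end{itemize}

\begin{prop} \label{prop:HSS}
If $(Y,\sigma)$ carries a pure compact real family then $Y$ is a Hermitian symmetric space of compact type.
\end{prop}
\begin{proof}
As $Y$ is Fano, its cone of curves has finitely many extremal rays $\mathcal{R}_1,\ldots,\mathcal{R}_n$, each spanned by a rational curve. Let $\Hc_i$ be a component containing a rational curve of least anticanonical degree among those in $\mathcal{R}_i$. Let $\K^i$ be given by Theorem \ref{thm:parallel}. By continuity, all the curves of $\Hc_i$ are tangent to $\K^i$.

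Fix $o\in Y$. The linear isomorphisms $T_oY\to T_yY$ which map each $\K^i_o$ onto $\K^i_y$ form a holomorphic principal bundle. As $Y$ is simply connected, the component through the identity is a $G$-structure, where $G\subseteq{\rm GL}(T_oY)$ is a connected algebraic group containing the scalars. It is preserved by the maps $\tau_f^{\zeta,\zeta'}$, since these can be deformed to the identity by moving $\zeta'$ to $\zeta$.

Call a subbundle $V\subseteq TY$ \emph{invariant} if it is associated to a $G$-invariant subspace. Then $V$ is parallel, so $f^*V$ and $f^*(TY/V)$ are sums of copies of $\ol(2)$ for all $f\in P$. The Frobenius tensor $\Lambda^2V\to TY/V$ vanishes along these curves for degree reasons. Hence $V$ is integrable.

In foliation charts, the transition functions of $\det(TY/V)$ are constant along the leaves. So, as observed by Bott, $c_1(TY/V)$ lies in the image of
$$H^1\bigl(Y,(TY/V)^*\bigr)\longrightarrow H^1(Y,T^*Y)\;.$$
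This has two consequences.
\begin{itemize}
\item[(i)] The class $c_1(TY/V)$ has degree zero on any curve tangent to $V$.
\item[(ii)] If $\Phi\subseteq Y$ is a compact complex submanifold of dimension $m$ and $0\neq V|_\Phi\subseteq T\Phi$, then $c_1(TY/V)^m\cdot\Phi=0$.
\end{itemize}

Let $V_i$ be the linear span of $\K^i$, which is a nonzero invariant subbundle. We claim that $V_i$ is irreducible. The curves of $\Hc_i$ sweep out a dense subset of $Y$ and lie in the fibres of the contraction of $\mathcal{R}_i$. So the contraction is constant along the leaves of $V_i$, and a general fibre $\Phi$ is a submanifold of positive dimension with $V_i|_\Phi\subseteq T\Phi$.

Let $0\neq V\subseteq V_i$ be invariant, and choose $\lambda$ so that $c_1(TY/V)-\lambda c_1(Y)$ vanishes on $\mathcal{R}_i$. This class is numerically trivial on $\Phi$. Since $c_1(Y)$ is ample, (ii) gives $\lambda=0$. Thus, for $g\in\Hc_i$, the bundle $g^*(TY/V)$ has degree zero. It is globally generated by Theorem \ref{thm:Fano}, hence trivial. The map $T\CP^1\to g^*(TY/V)$ therefore vanishes. So $\K^i\subseteq V$ and $V=V_i$, which proves the claim.

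Now take $V=\sum V_i$. By (i), the class $c_1(TY/V)$ vanishes on all the extremal rays, and so on all curves. But its degree on any $f\in P$ is $2\rank(TY/V)$. Hence $V=TY$, and $TY$ is the direct sum of some of the $V_i$. By (a) and induction, $Y$ is a product of Fano manifolds $Y_i$, each isomorphic to a leaf of the corresponding $V_i$.

The image $G_i$ of $G$ in ${\rm GL}(V_{i,o})$ is connected and irreducible, hence reductive, and $Y_i$ has a $G_i$-structure. If $G_i$ is a proper subgroup, we apply (b). Otherwise $\K^i=V_i$. Then, for a general $g\in\Hc_i$, the bundle $g^*TY$ has $\dim Y_i$ positive summands, as in the proof of Proposition \ref{prop:real}. One of them has degree at least two, so $g$ has anticanonical degree at least $\dim Y_i+1$. All the curves of the leaf $Y_i$ lie in $\mathcal{R}_i$ and, by (i), their anticanonical degrees in $Y_i$ and in $Y$ agree. By the choice of $\Hc_i$ and (c), $Y_i$ is a projective space.
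\end{proof}

It remains to identify the real structure and the curves.

\begin{thm} \label{thm:families}
Let $P$ be a pure compact real family on $(Y,\sigma)$. Then there are a short pair $(\fu,\fs)$, unique up to isomorphism, and a biholomorphism $Y\to Y(\fu,\fs)$ under which $\sigma$ is $\xi\mapsto-\xi$ and $P$ is the set of holomorphic isometries from $\CP^1$ onto the unit spheres of the conjugates of $\fs$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:HSS}, the identity component of ${\rm Aut}(Y)$ is a complex semisimple adjoint group. Let $U$ be its connected real form commuting with $\sigma$, and let $\fu$ be the Lie algebra of $U$. The group $U$ preserves $P$, and therefore the norm $\|\cdot\|$ on $T^*Y$. By the Arzel\`a--Ascoli theorem, $U$ is compact. Being a compact real form, it is the connected isometry group of a Hermitian symmetric metric on $Y$.

Thus, for each $y\in Y$ there is a unique $\xi_y\in\fu$ whose flow fixes $y$ and acts on $T_yY$ by $e^{\ii t}$. The map $y\mapsto\xi_y$ identifies $Y$ with an adjoint orbit, with complex structure $\ad\xi_y$. The eigenvalues of $\ad\xi_y$ are $0$ and $\pm\ii$, and $\xi_y$ has a nonzero component in each simple ideal. As $\sigma$ is antiholomorphic and commutes with $U$, we have $\xi_{\sigma(y)}=-\xi_y$.

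Let $f\in P_y$. The two curves $t\mapsto\exp(t\xi_y)\circ f$ and $t\mapsto f(e^{\ii t}\,\cdot\,)$ in $P_y$ have the same image $e^{\ii t}v(f)$ under $v$. Since $v$ is an immersion, they have the same tangent vector at $t=0$. That is, along $f$ the vector field $\xi_y$ is the image of the infinitesimal rotation of $\CP^1$ about $0$. By reparametrization, $\xi_{f(\zeta)}$ induces the infinitesimal rotation about $\zeta$, for every $\zeta$.

Let $\mathfrak{h}\subseteq\fu$ be the subalgebra of vector fields which are $f$-related to an element of $\mathfrak{so}(3)$. It contains all the $\xi_{f(\zeta)}$ and maps onto $\mathfrak{so}(3)$. As $\mathfrak{h}$ is a compact Lie algebra, the kernel $\fc$ has a complementary ideal $\fs\cong\mathfrak{su}(2)$. The group generated by $\fs$ fixes $\fc$ and acts transitively on $\CP^1$, with $f$ equivariant. So the $\fc$-component of $\xi_{f(\zeta)}$ does not depend on $\zeta$. It changes sign under the antipodal map, and therefore vanishes.

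Hence $f$ maps $\CP^1$ equivariantly onto a sphere in $\fs$. The eigenvalues of $\ad\xi_y$ show that this is the unit sphere and that $(\fu,\fs)$ is short, with $\dim A=d$. The stabilizer of $f$ in $U$ is the centralizer of $\fs$, so the orbit of $f$ has dimension $3d=\dim P$. As $P$ is connected, it equals this orbit. Finally, $\fu$ is determined by $(Y,\sigma)$, and the conjugacy class of $\fs$ by $P$.
\end{proof}

We can now state the classification.

\begin{thm} \label{thm:main}
Let $M$ be a compact co-CR quaternionic manifold with simple twistorial structure. The following assertions are equivalent.
\begin{itemize}
\item[(i)] $M$ is pure.
\item[(ii)] There are a short pair $(\fu,\fs)$ and a finite covering $M\to M(\fu,\fs)$ such that the twistorial structure of $M$ is the pull-back of that of $M(\fu,\fs)$.
\end{itemize}
If they hold, the pair is unique up to isomorphism and the twistor space of $M$ is the Hermitian symmetric space of tube type $Y(\fu,\fs)$. Every short pair with $\fu\neq\fs$, and every connected covering of $M(\fu,\fs)$, occurs.
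\end{thm}
\begin{proof}
Assume (i), and apply Theorem \ref{thm:families} to the family $P$ of Proposition \ref{prop:family}. Dividing the covering $F\to P$ by ${\rm SO}(3)$ gives a finite covering $M\to M(\fu,\fs)$. Dividing it by the stabilizer of $0$ gives a lift to the sphere bundles, which commutes with their projections onto $Y=Y(\fu,\fs)$. On both sides $\Cal=(d\varphi)^{-1}(T^{0,1}Y)$, so (ii) holds.

The converse and the last statement follow from Proposition \ref{prop:models}. All the connected coverings are finite because $U$ is compact and semisimple.
\end{proof}

\begin{cor}
A compact pure co-CR quaternionic manifold with simple twistorial structure is homogeneous, has finite fundamental group, and has dimension divisible by three. In each dimension there are only finitely many, up to isomorphism of twistorial structures.
\end{cor}

We end by showing that purity cannot be omitted, even when $l=k-1>0$.

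\begin{exm} \label{exm:sharp}
1) Let $N$ be a compact anti-self-dual four-manifold with twistor space $Z_N$. By \cite[Example 4.8]{MP}, a principal ${\rm SO}(3)$-bundle over $N$ is co-CR quaternionic, with $(k,l)=(2,1)$ and twistor space $\CP^1\times Z_N$. By \cite{Tau}, the fundamental group of this twistor space can be any finitely presented group.

2) Let $m\geq1$ be an integer, and let $\R_+^2$ act on the hypercomplex manifold $N=(\Hq\setminus\{0\})\times(\Hq^2\setminus\{0\})$ by
$$(\lambda,\mu)\cdot(q_1,q_2,q_3)=(\lambda q_1,\mu q_2,\lambda^m\mu q_3)\;.$$
The quotient is $M=S^3\times S^7$. Take $E=TN/\R_+^2$, with the natural projection $\rho$ and a hypercomplex connection (compare the local quotients of \cite{Pan-tw}). The twistor space of $N$ is an open subset of $6\ol(1)$, on which the same formula defines a free holomorphic action of $(\C^*)^2$. The quotient is the projective bundle
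$$Y_m=\mathbb{P}\bigl(2\ol\oplus2\ol(m,-m)\bigr)\longrightarrow\CP^1\times\CP^1\;.$$
The induced submersion $\varphi:Z\to Y_m$ has two-dimensional tori as fibres and is injective on the fibres of $\pi$. It maps $\Cal$ into $T^{0,1}Y_m$, and comparing ranks gives $\Cal=(d\varphi)^{-1}(T^{0,1}Y_m)$. Thus $M$ is co-CR quaternionic, with $(k,l)=(3,2)$ and with the projective twistor space $Y_m$. This contains a rational curve with normal bundle $2\ol\oplus2\ol(-m)$, so it is neither Fano nor homogeneous.
\end{exm}

\begin{rem}
If $l=k$ then, by Theorem \ref{thm:type}, a general twistor line has normal bundle $l\,\ol(2)$. Purity requires this of every twistor line, and we do not know whether it follows from $l=k$ alone. Our argument also says nothing about quaternionic manifolds with K\"ahler twistor space, for which the admissible sections of Section \ref{section:max} exist only in the direction of the twistor line.
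\end{rem}

\end{document}
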